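# Hliněný's theorem for pigeonhole classes of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Mayhew and Newman proved that counting monadic second-order model checking is fixed-parameter tractable, with respect to branch-width, on every efficiently pigeonhole class of matroids. Their hypothesis bounds the number of equivalence classes across *every* low-order separation. We remove that requirement. The conclusion holds for every pigeonhole class in which the equivalence relation can be tested efficiently, and these are exactly the classes for which parse trees can be built in fixed-parameter time. More generally, an equivalence test suffices to approximate the decomposition-width of any set-system in deterministic fixed-parameter time. A key step shows that the number of equivalence classes is controlled by a symmetric submodular function, the cut-rank of a Hessian matrix.

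## 1. Introduction

### Definitions

We identify a set-system on $E$ with its indicator function $f:2^E\to\{0,1\}$, and a matroid with its system of independent sets. Throughout, $n=|E|\ge3$.

For $X,X'\subseteq S\subseteq E$, write $X\sim_S X'$ if $f(X\cup Z)=f(X'\cup Z)$ for all $Z\subseteq E-S$. The *index* $\iota_f(S)$ is the number of classes of $\sim_S$.

A *decomposition* is a tree with leaf set $E$ whose other vertices have degree three. Each edge *displays* two complementary subsets of $E$. The *width* of the decomposition for $f$ is the largest index of a displayed set. The *decomposition-width* $\mathrm{dw}(f)$ is the least possible width.

For a matroid $M$, let $\lambda_M(S)=r(S)+r(E-S)-r(E)$. Using $\lambda_M+1$ in place of the index defines the branch-width $\mathrm{bw}(M)$. We always have $\mathrm{bw}(M)\le\mathrm{dw}(M)$ [4, Corollary 2.8].

As in [4], classes of matroids come with a *succinct representation*: a polynomial-size description from which independence can be tested in polynomial time. Unless another parameter is named, *FPT time* means $h(\mathrm{bw}(M))\,n^c$ for some function $h$ and constant $c$. Following [4, 5], a class is

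- *pigeonhole* if $\mathrm{dw}(M)$ is bounded by a function of $\mathrm{bw}(M)$;
- *strongly pigeonhole* if $\iota_M(S)$ is bounded by a function of $\lambda_M(S)$, for all $S$;
- *efficiently pigeonhole* if there are a function $\pi$, a constant $c$ and an algorithm that, whenever $\lambda_M(S)\le\lambda$, decides in time $\pi(\lambda)n^c$ an equivalence relation that refines $\sim_S$ and has at most $\pi(\lambda)$ classes.

Each condition implies the one before it.

The logic $\mathit{CMS}_0$ has set variables and predicates for inclusion, independence, and cardinality modulo fixed integers.

A *parse tree with $w$ states* is a rooted binary tree with leaf set $E$, together with a map $\{0,1\}\to[w]$ at each leaf, a map $[w]^2\to[w]$ at each inner node, and a set of accepting states. A set $X\subseteq E$ is evaluated from the leaves upwards. It is a parse tree *for $f$* if the root state is accepting exactly when $f(X)=1$.

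### Previous results

Hliněný [7] proved that $\mathit{CMS}_0$ sentences can be tested in FPT time on matroids represented over a fixed finite field. Král' [10] and Strozecki [15] treated matroids of bounded decomposition-width when a parse tree is supplied.

To my knowledge, the best general results that do not assume a parse tree are due to Funk, Mayhew and Newman. They obtain FPT model checking for

1. efficiently pigeonhole classes [4, Theorem 1.3];
2. minor-closed classes whose minors can be computed efficiently and whose 3-connected members are efficiently pigeonhole [4, Theorem 6.11].

The sequel [5] treats fundamental transversal, lattice path and bicircular matroids, and gain-graphic matroids over a finite group.

Both general results use the strong pigeonhole property to ensure that *any* good branch-decomposition has small index. This fails in pigeonhole classes, already for rank-two matroids [4, Remark 2.12]. One then has to find the right tree. Algorithms for branch-width, from Oum–Seymour [12] to the recent exact algorithm of Korhonen–Oum [9], need a submodular function. Recent work on tree decision diagrams [3] converts a representation to another tree, but that tree must be prescribed.

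### New results

Call a class *testable* if, given $M,S,X,X'$, one can decide in FPT time whether $X\sim_S X'$. This places no bound on the number of classes.

**Theorem A.** *For a pigeonhole class of matroids, the following are equivalent.*

1. *The class is testable.*
2. *A parse tree for $M$, whose number of states is bounded by a function of $\mathrm{bw}(M)$, can be computed in FPT time.*
3. *Every $\mathit{CMS}_0$ formula, with given values for its free variables, can be evaluated in FPT time.*

*In particular, $\mathit{CMS}_0$ sentences can be tested in FPT time on every testable pigeonhole class. Conversely, any class satisfying (2) is pigeonhole and testable.*

Section 6 shows that Theorem A strictly contains both results of [4]. It also shows that testability cannot be dropped unless $\mathrm{NP}=\mathrm{RP}$, even for sentences on strongly pigeonhole classes.

Theorem A follows from a result on arbitrary set-systems. Put
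$$\tau(t)=2^{2^{2^t}},\qquad K=\tau(12k+2).$$

**Theorem B.** *There is a deterministic algorithm that takes $k\ge1$ and oracles for $f$ and for the relations $\sim_S$, and runs in time $K^{O(k^2)}n^{O(1)}$. It either correctly reports that $\mathrm{dw}(f)>k$, or returns a decomposition of width at most $K$ and a parse tree for $f$ with $K$ states.*

*Hence, given these oracles, evaluating a $\mathit{CMS}_0$ formula $\psi$ is fixed-parameter tractable with parameter $\mathrm{dw}(f)+|\psi|$.*

The structural ingredient is as follows. Let $P_f=\sum_{X\subseteq E}f(X)\prod_{e\in X}x_e$, and let $H_f=(\partial^2P_f/\partial x_e\partial x_{e'})_{e,e'\in E}$ be its Hessian. Define
$$\kappa_f(S)=\operatorname{rank}_{\mathbb Q(x)}H_f[S,E-S].$$

**Theorem C.** *For every set-system $f$, the function $\kappa_f$ is symmetric and submodular, and*
$$\kappa_f(S)\le\iota_f(S)\le\tau(\kappa_f(S))\qquad\text{for all }S\subseteq E.$$

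Theorem C does not by itself give an algorithm, because evaluating $P_f$ is a counting problem. We use it to find a common decomposition for two set-systems whose parse trees are already known (Section 4). We then branch on the elements of $E$. All but $O(8^kn^2)$ of the resulting subproblems can be solved directly from two earlier ones (Section 5).

## 2. Preliminaries

We use three published facts.

- **(F1)** Given a parse tree with $w$ states, a $\mathit{CMS}_0$ formula $\psi$ and values for its free variables, one can evaluate $\psi$ in time $h(w,|\psi|)n^{O(1)}$, with $h$ computable [4, Lemma 4.7 and Proposition 6.1].
- **(F2)** For a symmetric $E\times E$ matrix $H$ over a field, $S\mapsto\operatorname{rank}H[S,E-S]$ is symmetric and submodular (see [12, Section 6]).
- **(F3)** A submodular function on $\{S:X\subseteq S\subseteq E-Y\}$ can be minimised deterministically in strongly polynomial time, using $n^{O(1)}$ evaluations [8].

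Suppose that $S,S'$ are disjoint, $X\sim_SX'$ and $Y\sim_{S'}Y'$. Replacing one set at a time shows that
$$X\cup Y\sim_{S\cup S'}X'\cup Y',\qquad\text{so}\qquad \iota_f(S\cup S')\le\iota_f(S)\,\iota_f(S').\tag{1}$$

For a node $u$ of a rooted tree, $L_u$ is the set of leaves below $u$. Part (a) of the next lemma is the construction in [4, Theorem 6.5].

**Lemma 2.1.**

(a) *There is a procedure* Build *that takes the two oracles for $f$, a decomposition $T$ and $w\ge2$. In time $(nw)^{O(1)}$ it returns a parse tree for $f$ with $w$ states, or fails. It does not fail if $T$ has width at most $w$.*

(b) *Given a parse tree for $f$ with $w$ states, $X\sim_SX'$ can be decided in time $(nw)^{O(1)}$. Moreover, $\mathrm{dw}(f)\le2^w$.*

*Proof.* (a) Root $T$ by subdividing an edge. Working upwards, we choose representative subsets of $L_u$, which serve as the states at $u$. The candidates at a leaf $e$ are $\emptyset$ and $\{e\}$. The candidates at an inner node are the unions of one representative from each child.

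Keep one candidate from each $\sim_{L_u}$-class that occurs, and fail if more than $w$ are kept. The map at $u$ sends each candidate to its representative. By (1) and induction, the state reached by $X$ at $u$ is equivalent to $X\cap L_u$. At the root there are at most two representatives, and we accept those on which $f$ is 1.

(b) Working upwards, compute at each node the set of pairs of states reached by $(X\cup Z,X'\cup Z)$ as $Z$ ranges over subsets of $E-S$. The pairs at the root decide equivalence.

Subsets of $L_u$ that reach the same state at $u$ are equivalent. So the matrix $(f(X\cup Z))_{X\subseteq L_u,\,Z\subseteq E-L_u}$ has at most $w$ distinct rows, and hence at most $2^w$ distinct columns. ∎

We also need the usual balancing fact.

**Lemma 2.2.** *If $W\subseteq E$ and $|W|\ge2$, every decomposition has an edge with at least $|W|/3$ elements of $W$ on each side.*

*Proof.* Otherwise, direct each edge towards the side containing more than $2|W|/3$ elements of $W$. The tree has a sink. A sink of degree three would give $|W|<|W|$, and a leaf sink would give $1>2|W|/3$. ∎

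## 3. The Hessian controls the index

The rank of the mixed Hessian is a classical lower bound in algebraic communication complexity, due to Abelson [1]. The point here is that, for multilinear polynomials, it also gives an upper bound. We apply a standard leading-monomial argument twice.

**Lemma 3.1.** *Let $L$ be a field of characteristic zero, and let $p_1,\dots,p_m\in L[x]$ be multilinear. If the Jacobian $(\partial p_j/\partial x_i)$ has rank at most $d$ over $L(x)$, then the $L$-span of the $p_j$ has dimension at most $2^d$.*

*Proof.* Fix a monomial order. Choose a basis $q_1,\dots,q_t$ of the span consisting of monic polynomials with distinct leading monomials $x^{\alpha_1},\dots,x^{\alpha_t}$. The $\alpha_j$ are distinct $0/1$ vectors, and the Jacobian of the $q_j$ has rank at most $d$.

Suppose that $s$ of the vectors, say $\alpha_1,\dots,\alpha_s$, are linearly independent. Choose a set $I$ of $s$ coordinates on which they form a nonsingular matrix. Every monomial of $x_i\,\partial q_j/\partial x_i$ is at most $x^{\alpha_j}$, and the coefficient of $x^{\alpha_j}$ in it is $\alpha_j(i)$. So the coefficient of $x^{\alpha_1+\dots+\alpha_s}$ in
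$$\det\,(x_i\,\partial q_j/\partial x_i)_{i\in I,\ j\le s}$$
is $\det(\alpha_j(i))\ne0$. Hence $s\le d$.

The $\alpha_j$ therefore span a space of dimension at most $d$. This space projects injectively onto some set of at most $d$ coordinates, so $t\le2^d$. ∎

*Proof of Theorem C.* Symmetry and submodularity follow from (F2).

Fix $S$ and put $\kappa=\kappa_f(S)$. Write $x$ for the variables of $S$ and $y$ for the others. Let $\rho$ be the rank over $\mathbb Q$ of the matrix $(f(X\cup Z))_{X\subseteq S,\,Z\subseteq E-S}$. This $0/1$ matrix has exactly $\iota_f(S)$ distinct rows, so
$$\rho\le\iota_f(S)\le2^\rho .$$

A rank factorisation of the matrix gives
$$P_f=\sum_{t=1}^{\rho}a_t(x)\,b_t(y),$$
where each of the families $(a_t)$ and $(b_t)$ consists of linearly independent multilinear polynomials over $\mathbb Q$. Differentiating expresses $H_f[S,E-S]$ as a sum of $\rho$ matrices of rank at most one. Thus $\kappa\le\rho$.

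Now let $L=\mathbb Q(y)$ and consider the multilinear polynomials
$$p_j=\frac{\partial P_f}{\partial y_j}=\sum_t\frac{\partial b_t}{\partial y_j}\,a_t(x)\in L[x].$$
Their Jacobian with respect to $x$ is $H_f[S,E-S]$. By Lemma 3.1, their $L$-span has dimension at most $2^\kappa$.

The $a_t$ remain linearly independent over $L$. So this dimension equals the rank over $L$ of $(\partial b_t/\partial y_j)$, which is the Jacobian of the $b_t$. Applying Lemma 3.1 to the $b_t$ over $\mathbb Q$ gives $\rho\le2^{2^\kappa}$. Therefore $\iota_f(S)\le\tau(\kappa)$. ∎

## 4. A common decomposition for two parse trees

**Proposition 4.1.** *There is a deterministic procedure* Common *that takes $k$ and parse trees with $w\ge2$ states for two set-systems $g_1,g_2$ on $E$. In time $(kw)^{O(k)}n^{O(1)}$ it returns a decomposition of width at most $K$ for both, or fails. It does not fail if some decomposition has width at most $k$ for both.*

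The two parse trees may have different shapes. The output bound $K$ does not depend on $w$, which will keep widths from growing during the recursion.

Throughout this section, $\kappa=\kappa_{g_1}+\kappa_{g_2}$. This function is symmetric and submodular, and $\kappa(S)\le2|S|$.

**Lemma 4.2.** *Let a parse tree for $g$ with $w\ge2$ states be given.*

(a) *For $a\in\mathbb Z^E$, the matrix $H_g(a)$ can be computed in time polynomial in $n$, $w$ and the bit length of $a$.*

(b) *For an $s\times s$ minor $\Delta$ of $H_g$, we can decide whether $\Delta$ is the zero polynomial in time $(sw)^{O(s)}n^{O(1)}$. If it is not, we can find $b\in\{0,\dots,s\}^E$ with $\Delta(b)\ne0$ in the same time.*

*Proof.* We use tree tensor networks on the given rooted tree. A *network of size $m$* consists of a vector $v_e\in\mathbb Z[x_e]^m$ at each leaf $e$, an integer $m\times m^2$ matrix $C_u$ at each inner node $u$, and a vector $c\in\mathbb Z^m$. If $u$ has children $u',u''$, put $v_u=C_u(v_{u'}\otimes v_{u''})$. The network computes the polynomial $c^{\mathsf T}v_{\rm root}$.

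The parse tree gives a network of size $w$ for $P_g$. In it, the entry of $v_u$ indexed by a state is the generating polynomial of the subsets of $L_u$ reaching that state.

The output of a network is linear in $v_e$, and no other leaf involves $x_e$. So we can differentiate with respect to $x_e$, or substitute for it, by doing so in $v_e$. This proves (a).

Networks on the same tree can be added by direct sums, which adds their sizes. They can be multiplied by Kronecker products, which multiplies their sizes. Expanding the determinant therefore gives a network of size $s!\,w^s$ for $\Delta$, with leaf polynomials of degree at most $s$.

To test a network for zero, write $v_u=\sum_\alpha v_{u,\alpha}x^\alpha$ and put $G_u=\sum_\alpha v_{u,\alpha}v_{u,\alpha}^{\mathsf T}$. The two children of $u$ involve disjoint variables, so
$$G_u=C_u(G_{u'}\otimes G_{u''})C_u^{\mathsf T}.$$
Thus we can compute $c^{\mathsf T}G_{\rm root}\,c$, which is the sum of the squares of the coefficients of the output. All bit lengths are polynomial in the length of the network's description.

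Finally, $\Delta$ has degree at most $s$ in each variable. If $\Delta\ne0$, fix the variables one at a time, each time choosing a value in $\{0,\dots,s\}$ that keeps the polynomial nonzero. ∎

Lemma 4.2 handles only small minors, so it does not let us evaluate $\kappa$ on all sets. We avoid this by improving an evaluation point step by step, in the spirit of Geelen's matching algorithm [6].

**Lemma 4.3.** *Given disjoint $X,Y\subseteq E$ with $|X|\le6k+1$, we can compute the minimum of $\kappa$ on $\mathcal S=\{S:X\subseteq S\subseteq E-Y\}$, and a minimiser, in time $(kw)^{O(k)}n^{O(1)}$.*

*Proof.* For a vector $a$ with entries in $\mathbb Z$ or $\mathbb Z[t]$, define
$$\kappa^a(S)=\sum_{j=1}^2\operatorname{rank}H_{g_j}(a)[S,E-S],\qquad \Phi_a(S)=(n+1)\kappa^a(S)+|S|,$$
and let $m(a)=\min_{\mathcal S}\Phi_a$. Both functions are submodular, and $\kappa^a\le\kappa$. The minimisers of $\kappa^a$ on $\mathcal S$ are closed under intersection. The smallest of them is the unique minimiser of $\Phi_a$.

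Start with $a=0$ and repeat the following round.

Find the minimiser $S_0$ of $\Phi_a$, using (F3) and Lemma 4.2(a). For $j=1,2$, choose a largest nonsingular submatrix, possibly empty, of $H_{g_j}(a)[S_0,E-S_0]$. Its order is at most $\kappa^a(S_0)\le\kappa^a(X)\le12k+2$. Use Lemma 4.2(b) to test all minors of $H_{g_j}[S_0,E-S_0]$ obtained by adding one row and one column to this submatrix.

Suppose that all these minors are identically zero, for both $j$. Then the corresponding Schur complements vanish, so $\kappa(S_0)=\kappa^a(S_0)$. For every $S\in\mathcal S$ we get $\kappa(S)\ge\kappa^a(S)\ge\kappa(S_0)$, and we return $S_0$ and this value.

Otherwise we obtain a point $b$, with entries $O(k)$, at which one of the two matrices for $S_0$ has larger rank than at $a$. Let $\ell(t)=a+t(b-a)$. The rank of a polynomial matrix on this line, over $\mathbb Q(t)$, is at least its rank at $a$ and at least its rank at $b$. Hence $\Phi_\ell\ge\Phi_a$, with strict inequality at $S_0$. Since $S_0$ was the unique minimiser, $m(\ell)>m(a)$.

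Try $t_0=1,2,\dots$ until $m(\ell(t_0))>m(a)$. Then replace $a$ by $\ell(t_0)$ and begin a new round.

To bound $t_0$, consider the run of the algorithm of (F3) on $\Phi_\ell$. We use this run only in the analysis. It evaluates at most $N=n^{O(1)}$ sets, including its output. For each such set $S$ we have $\Phi_{\ell(t_0)}(S)=\Phi_\ell(S)$, unless $t_0$ is a root of one of two nonzero minors, each of degree at most $n^2$. So for some $t_0\le2n^2N+1$, the run on $\Phi_{\ell(t_0)}$ is identical to the run on $\Phi_\ell$. For this $t_0$ we have $m(\ell(t_0))=m(\ell)$.

Since $0\le m(a)\le\Phi_a(X)=O(kn)$, there are $O(kn)$ rounds. Each round adds $O(\log(kn))$ to the largest bit length of an entry of $a$. The time bound follows. ∎

*Proof of Proposition 4.1.* We adapt the splitting argument of Oum and Seymour [12]. Starting from $E$, repeatedly split a block $B$ with $|B|\ge2$ into two nonempty blocks, keeping $\kappa\le12k+2$ on every block.

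If $\kappa(B)\le12k$, split off any single element.

Suppose instead that $\kappa(B)>12k$. For $X\subseteq E-B$, put
$$\mu(X)=\min\{\kappa(S):X\subseteq S\subseteq E-B\}.$$
The function $\mu$ is monotone. It is submodular, as one sees by intersecting and uniting minimisers. Also $\mu(X)\le2|X|$ and $\mu(E-B)=\kappa(B)>12k$.

So whenever $|X|\le6k$, adding some element to $X$ increases $\mu$. Use Lemma 4.3 to build $W\subseteq E-B$ of size $6k+1$ in this way, starting from $\emptyset$. Each element increased $\mu$ when it was added, so submodularity gives
$$\mu(W')\ge|W'|\qquad\text{for all }W'\subseteq W.$$

For every partition $(W_1,W_2)$ of $W$ with both parts of size at least $2k+1$, use Lemma 4.3 to look for a set $Z$ with
$$W_1\subseteq Z\subseteq E-W_2,\qquad\kappa(Z)\le2k.$$
Fail if there is none. If some decomposition has width at most $k$ for both $g_1$ and $g_2$, then Theorem C and Lemma 2.2 show that it displays such a set.

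Given $Z$, we have $\kappa(Z-B)\ge\mu(W_1)>\kappa(Z)$. Symmetry and submodularity yield
$$\kappa(B-Z)\le\kappa(B)+\kappa(Z)-\kappa(Z-B)<\kappa(B).$$
The same argument with $E-Z$ and $W_2$ gives $\kappa(B\cap Z)<\kappa(B)$. In particular neither set equals $B$, so both are nonempty. Split $B$ into these two sets.

After $n-1$ splits we have a rooted binary tree. Suppressing its root gives a decomposition whose displayed sets satisfy $\kappa\le12k+2$. By Theorem C, it has width at most $K$ for both $g_1$ and $g_2$. ∎

## 5. Proof of Theorem B

### Restrictions

Write $E=\{e_1,\dots,e_n\}$ and $D_i=\{e_1,\dots,e_i\}$. Identify a binary word $p$ of length $i$ with a subset of $D_i$. Define a set-system on the *whole* of $E$ by
$$f_p(X)=f\bigl(p\cup(X-D_i)\bigr),$$
and write $\iota_p$ for its index. Since $f_p$ ignores $D_i$, we have $\iota_p(S)=\iota_p(S-D_i)$.

We have both oracles for $f_p$. Indeed, $X\sim_SX'$ holds for $f_p$ exactly when $p\cup(X-D_i)\sim_{S\cup D_i}p\cup(X'-D_i)$ holds for $f$.

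If $\sigma$ is a prefix of $p$, the class of $X\subseteq S$ for $f_p$ is determined by the class of $(X-D_i)\cup(p\cap S)$ for $f_\sigma$. Hence
$$\iota_p(S)\le\iota_\sigma(S).\tag{2}$$

If $i<n$, the class of $X$ for $f_p$ is determined by its classes for $f_{p0}$ and $f_{p1}$, together with whether $e_{i+1}\in X$. Hence
$$\iota_p(S)\le2\,\iota_{p0}(S)\,\iota_{p1}(S).\tag{3}$$

### Almost every restriction is controlled by two earlier ones

In this subsection, fix a decomposition $T$ of width at most $k$ for $f$. The algorithm does not know $T$. Also fix $i$ and put $D=D_i$.

Order the subsets of $D$ lexicographically: $q<p$ if the first element of their symmetric difference lies in $p$. This order is preserved when we add to both sets the same set disjoint from them.

Let $B$ be displayed by $T$. The *profile* of $R\subseteq B\cap D$ is the set of $\sim_B$-classes, for $f$, of the sets
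$$R\cup Z,\qquad Z\subseteq B-D.$$
There are at most $2^k$ profiles.

Say that $p\subseteq D$ is *least on $B$* if $p\cap B$ is the first subset of $B\cap D$ with its profile. Call $p$ *essential* if, for every edge of $T$, it is least on at least one of the two sets displayed by that edge.

**Lemma 5.1.** *At most $2n\cdot8^k$ words of length $i$ are essential.*

*Proof.* Given an essential $p$, direct every edge of $T$ away from a side on which $p$ is least. Choose a sink $u$. There are fewer than $2n$ possibilities for $u$.

If $u$ has degree three, then $p$ is least on the leaf set of each of the three components of $T-u$. These sets partition $E$. On each of them, $p$ is determined by its profile, so there are at most $8^k$ possibilities.

If $u$ is a leaf $e$, then $p$ is least on $E-\{e\}$. There are then at most $2\cdot2^k\le8^k$ possibilities. ∎

**Lemma 5.2.** *If $p$ is not essential, there are words $q,q'<p$ of length $i$ such that*
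$$\iota_p(S)\le\iota_q(S)^k\,\iota_{q'}(S)^k\qquad\text{for every }S\subseteq E.$$

*Proof.* Some edge displays sets $A,B$ such that $p$ is least on neither. Choose $R\subseteq B\cap D$ with $R<p\cap B$ and with the same profile as $p\cap B$. Put $q=(p\cap A)\cup R$, so that $q<p$. Choose $Z_1,\dots,Z_m\subseteq B-D$, with $m\le k$, such that the sets $R\cup Z_j$ represent all classes in this profile.

We may assume that $S\cap D=\emptyset$. We claim that
$$\iota_p(S\cap A)\le\iota_q(S)^k.\tag{4}$$

To each $X\subseteq S\cap A$, assign the tuple of $\sim_S$-classes, for $f_q$, of the sets $X\cup(Z_j\cap S)$ with $j\le m$. There are at most $\iota_q(S)^k$ tuples. Suppose that $X$ and $X'$ have the same tuple.

Take any $Y\subseteq A-(D\cup S)$ and $Z\subseteq B-D$. Since the profiles agree, $(p\cap B)\cup Z\sim_BR\cup Z_j$ holds for $f$, for some $j$. Then
$$f_p(X\cup Y\cup Z)=f_q(X\cup Y\cup Z_j)=f_q(X'\cup Y\cup Z_j)=f_p(X'\cup Y\cup Z).$$
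The outer equalities use the choice of $j$. The middle one uses equality of the tuples, since $Y\cup(Z_j-S)$ is disjoint from $S$.

Apart from elements of $D$, which $f_p$ ignores, every subset of $E-(S\cap A)$ has the form $Y\cup Z$. So $X\sim_{S\cap A}X'$ holds for $f_p$, which proves (4).

Exchanging $A$ and $B$ gives $q'<p$ with $\iota_p(S\cap B)\le\iota_{q'}(S)^k$. Neither $q$ nor $q'$ depends on $S$. Now apply (1). ∎

### The algorithm

Put $w=2K^{2k}$. The procedure Solve$(p)$ returns a parse tree for $f_p$ with $w$ states.

When Solve$(p)$ is called, we already hold such a parse tree for $f_{\sigma0}$ whenever $\sigma1$ is a prefix of $p$ (including $\sigma1=p$). Call these at most $n$ set-systems *stored*. The procedure has three steps.

1. If $p$ has length $n$, then $f_p$ is constant. Return a trivial parse tree.
2. For each pair of stored set-systems, not necessarily distinct, run Common. Run Build for $f_p$ on the resulting decomposition, with bound $w$. If Build succeeds for some pair, return its parse tree.
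3. Otherwise call Solve$(p0)$ and then Solve$(p1)$. The result of the first call is stored during the second. Run Common on the two results. Run Build for $f_p$ on the resulting decomposition, with bound $w$, and return its parse tree.

The main algorithm calls Solve on the empty word, which gives a parse tree for $f$. It then runs Common on two copies of this parse tree, and Build on the result with bound $K$.

It stops and reports $\mathrm{dw}(f)>k$ if Common ever fails, if Build fails outside Step 2, or if Step 3 is entered more than $2n^28^k$ times.

**Running time.** There are at most $4n^28^k+3$ calls to Solve. Each runs Common and Build $O(n^2)$ times. The total time is
$$8^k(kw)^{O(k)}n^{O(1)}=K^{O(k^2)}n^{O(1)}.$$

**Correctness.** Any decomposition and parse tree returned are correct, by Proposition 4.1 and Lemma 2.1. It remains to show that the algorithm does not reject when $f$ has a decomposition $T$ of width at most $k$.

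By (2), $T$ has width at most $k$ for every $f_p$. So Common never fails. By (3), the decomposition in Step 3 has width at most $2K^2\le w$ for $f_p$, so Build succeeds there. The final call to Build also succeeds.

Suppose that $p$ is not essential, and take $q,q'$ from Lemma 5.2. Since $q<p$, there is a word $\sigma$ such that $\sigma0$ is a prefix of $q$ and $\sigma1$ is a prefix of $p$. Choose $\sigma'$ in the same way for $q'$. Both $f_{\sigma0}$ and $f_{\sigma'0}$ are stored.

For this pair, Common returns a decomposition of width at most $K$ for both. By (2), it has width at most $K$ for $f_q$ and $f_{q'}$. By Lemma 5.2, it has width at most $K^{2k}\le w$ for $f_p$. So Step 2 succeeds.

Step 3 is therefore entered only for essential words of length less than $n$, and at most once for each. By Lemma 5.1, there are at most $2n^28^k$ such words. So the algorithm does not reject.

For model checking, run the algorithm with $k=1,2,\dots$ until it returns a parse tree. This happens for some $k\le\mathrm{dw}(f)$. Then apply (F1). ∎

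## 6. Consequences for matroids

*Proof of Theorem A.* In a testable class, both oracles of Theorem B run in FPT time. If the class is also pigeonhole, then $\mathrm{dw}(M)$ is bounded by a function of $\mathrm{bw}(M)$. So Theorem B shows that (1) implies (2).

For any class, (2) implies (3) by (F1). Also (3) implies (1), because $X\sim_SX'$ is expressed by a $\mathit{CMS}_0$ formula with three free variables. Finally, (2) implies that the class is pigeonhole, by Lemma 2.1(b). ∎

Theorems 1.3 and 6.11 of [4] are proved there by establishing condition (2), in Theorems 6.5 and 6.7 respectively. So every class they cover is pigeonhole and testable.

### Where the equivalence test is available

**Corollary 6.1.** *In each setting below, $\mathit{CMS}_0$ model checking is fixed-parameter tractable with respect to decomposition-width. In (a) and (b), it is fixed-parameter tractable with respect to branch-width on every pigeonhole subclass.*

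(a) *Classes satisfying the definition of "efficiently pigeonhole" with the bound $\pi(\lambda)$ on the number of classes relaxed to $\pi(\lambda)n^c$.*

(b) *Matroids given by an independence oracle and a list of pairs $(F,c_F)$, such that the bases are exactly the $r(E)$-element sets $B$ with $|B\cap F|\le c_F$ for all listed $F$.*

(c) *Set-systems given by a list of their members.*

In (b) and (c), the list counts towards the input size. Case (b) includes

- matroids given by their circuits, or by their cyclic flats with ranks;
- paving matroids given by their dependent hyperplanes;
- laminar matroids given by their defining families and capacities;
- positroids given by an oracle and their cyclic order, taking $F$ to range over cyclic intervals [11];
- matroids of any fixed rank given only by an oracle, since the nonbases can be listed.

Case (c) is model checking on hypergraphs, parameterised by the functionally equivalent hyper-rankwidth of Bojańczyk [2].

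*Proof.* By Theorem B and the inequality $\mathrm{bw}\le\mathrm{dw}$, it is enough to implement the equivalence test.

(a) Compute in FPT time a decomposition whose displayed sets have $\lambda_M\le3\,\mathrm{bw}(M)$ ([12]; see [4, Proposition 6.3]). Run the construction of Lemma 2.1(a), using the given refinement in place of $\sim$. Each candidate is still $\sim$-equivalent to its representative, so we obtain a parse tree. It has at most $h(\mathrm{bw}(M))n^c$ states for some function $h$. Lemma 2.1(b) now gives the test.

(b) Put $V=E-S$. The dependent subsets of $S$, if there are any, form one class. So assume that $X$ and $X'$ are independent.

If $J$ is a basis of $M/(V\cup X)$, then $r(X\cup J\cup Z)=r(X\cup Z)+|J|$ for all $Z\subseteq V$. Thus $X\cup J\sim_SX$, and we may assume that $X\cup V$ and $X'\cup V$ are spanning.

Let $N=(M/X)|V$ and $N'=(M/X')|V$. Then $X\sim_SX'$ exactly when $N=N'$, which requires $|X|=|X'|$. The bases of $N$ are the sets $Z\subseteq V$ for which $X\cup Z$ is a basis of $M$. So, when $|X|=|X'|$, every basis of $N'$ is a basis of $N$ if and only if
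$$|X\cap F|+r_{N'}(F\cap V)\le c_F\qquad\text{for every listed }F.$$
The greedy algorithm checks this condition and its mirror image in polynomial time.

(c) Compare the lists $\{Z\subseteq E-S:f(X\cup Z)=1\}$ and $\{Z\subseteq E-S:f(X'\cup Z)=1\}$. ∎

### The extension is strict

A *laminar matroid* is defined by a family $\mathcal A$ of pairwise nested or disjoint sets, with capacities $c_F\ge0$. A set $X$ is independent if $|X\cap F|\le c_F$ for all $F\in\mathcal A$.

**Proposition 6.2.** *The laminar matroids form a testable pigeonhole class whose 3-connected members are not strongly pigeonhole. So Theorem A applies to this class, while Theorems 1.3 and 6.11 of [4] do not.*

*Proof.* Testability was shown in Corollary 6.1(b).

Choose a rooted binary tree in which every nonempty member of $\mathcal A$ is some $L_u$. Fix $S=L_u$, and put $V=E-S$ and $\lambda=\lambda_M(S)$. Each $F\in\mathcal A$ satisfies $F\subseteq S$, $F\subseteq V$ or $F\supseteq S$. So the class of an independent set $X\subseteq S$ depends only on $|X|$.

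As in the previous proof, each such class has a member $X$ with $X\cup V$ spanning. This member satisfies $r(E)-r(V)\le|X|\le r(S)$. Hence $\iota_M(S)\le\lambda+2$ and $\iota_M(V)\le2^{\lambda+2}$.

It remains to bound $\lambda$. Take bases $I$ of $M|S$ and $J$ of $M|V$. Extend them inside $I\cup J$ to bases $B_1\supseteq I$ and $B_2\supseteq J$ of $M$. Then $B_1-B_2\subseteq S$ and $B_2-B_1\subseteq V$, and both have size $\lambda$.

Let $Y$ be any $\lambda$-element subset of $B_1\triangle B_2$. In each of the three cases for $F$, the set $(B_1\cap B_2)\cup Y$ meets $F$ in at most $\max(|B_1\cap F|,|B_2\cap F|)$ elements. So it is a basis, and $M$ has a $U_{\lambda,2\lambda}$-minor. Branch-width does not increase under minors [13, Proposition 14.2.3], so Lemma 2.2 gives $\mathrm{bw}(M)\ge2\lambda/3$. The class is therefore pigeonhole.

Finally, partition $E$ into $t\ge3$ triples of capacity two, and give $E$ capacity three. This rank-three matroid is simple and is not a union of two lines, so it is 3-connected. Let $S$ contain one point of each triple. Then $\lambda_M(S)\le3$, while the $t$ singletons of $S$ are pairwise inequivalent. ∎

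### Testability cannot be dropped

We hide a circuit-hyperplane in a spike, an idea going back to Seymour [14].

**Proposition 6.3.** *There are a strongly pigeonhole class of bounded decomposition-width, a succinct representation of it, and a $\mathit{CMS}_0$ sentence that cannot be tested on it in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.*

*Proof.* Partition $E$ into $m\ge5$ pairs, called legs. In the free tipless spike, a set is independent if it has at most $m$ elements and contains at most one leg. Declaring one transversal $B$ of the legs dependent gives another tipless spike [13, Section 1.5]. Our class consists of the matroids of both kinds. Only those of the second kind have a circuit-hyperplane, and having one is expressible in $\mathit{CMS}_0$.

Suppose that $S$ splits $s$ legs. The class of $X\subseteq S$ is determined by

- its intersection with the split legs;
- whether it contains zero, one or more legs;
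- whether it is disjoint from some leg contained in $S$;
- whether it equals $B\cap S$, if $B$ is present.

So $\iota_M(S)\le12\cdot2^s$. A set meeting $a$ legs has rank at least $a-1$, so $\lambda_M(S)\ge s-2$. The class is therefore strongly pigeonhole. A decomposition displaying every leg has width at most 24.

Represent such a matroid by a Boolean circuit with $m$ inputs and at most $m^2$ gates. The circuit accepts only the word encoding $B$, or accepts nothing if $B$ is absent. This representation is succinct. Any circuit with at most one satisfying assignment can be padded to this form by adding inputs forced to be zero.

A polynomial-time test for a circuit-hyperplane would thus decide satisfiability for such circuits. By the Valiant–Vazirani theorem [16], this implies $\mathrm{NP}=\mathrm{RP}$. ∎
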